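\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Bbf}{\mathbf{B}}
\newcommand{\Cbf}{\mathbf{C}}
\newcommand{\Kbf}{\mathbf{K}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Xbf}{\mathbf{X}}

\title{A Root-Counting Proof of the Rate-Diversity\\ Trade-off for ISI Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Space-time coding with a fixed alphabet over a fading inter-symbol
interference (ISI) channel calls for binary matrices that have large rank
when stacked with their shifts. Dusad, Diggavi and Calderbank used such
matrices to obtain diversity embedded codes and the rate-diversity
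trade-off for this channel. We give a short proof of their theorem. The
idea is to take the evaluation points of a Gabidulin code from a subfield,
after which the rank guarantee is a count of roots. With $M_t$ transmit
antennas and $\nu+1$ taps, the proof works for every block length
$T\ge M_t(\nu+1)$. The earlier threshold was exponential in the rate.
\end{abstract}

\section{Introduction}
\label{sec:intro}

For flat-fading channels with a fixed transmit alphabet, the trade-off
between rate and diversity has a simple explanation. The upper bound is a
Singleton bound \cite{TSC}. It is met by mapping the maximum rank distance
codes of Delsarte and Gabidulin \cite{Del,Gab} onto a constellation
\cite{LK}, and these codes have large rank because a polynomial has no more
roots than its degree. Using codes of different rank distances on different
levels of the constellation gives diversity embedded codes \cite{DCDA}. For
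several independent fading blocks, linearized Reed--Solomon codes play the
same role \cite{SK}.

An ISI channel with $\nu+1$ taps stacks each codeword with $\nu$ of its
shifts, and a good flat-fading code need not gain a factor of $\nu+1$ in
rank from this. An early construction for maximal diversity, with a loss in
rate, is in \cite{GHLF}. Dusad, Diggavi and Calderbank \cite{DDC} showed
that the full factor is available at every point of the trade-off. For
$1\le d\le M_t$ and $R=M_t-d+1$, their theorem gives diversity
$d(\nu+1)M_r$, with $M_r$ receive antennas, at rate $R-\nu M_t/T$. It is
stated for block lengths
\begin{equation}
\label{eq:thr}
T\ \ge\ T_{thr}=R\nu+(M_t-1)(\nu+1)(2^R-1).
\end{equation}
Their code evaluates linearized polynomials at widely spaced powers of a
primitive element. To bound the rank, they build a minimal basis of a null
space by two degree-reduction procedures, and then estimate degrees in a
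Cauchy--Binet expansion \cite[Section 6 and Appendix]{DDC}. We know of no
other proof.\footnote{All statements and numbers quoted from \cite{DDC} are
those of the arXiv version of July 2007.}

We show that the flat-fading argument is enough if the evaluation points
lie in a subfield of relative degree $\nu+1$. A dependence among the
shifted rows of the codeword of $f$ then gives a solution of
\[
f(z_0)+\alpha f(z_1)+\cdots+\alpha^\nu f(z_\nu)=0
\]
with all $z_i$ in the subfield. Since $1,\alpha,\ldots,\alpha^\nu$ is a
basis over the subfield, this is a system of $\nu+1$ equations in $\nu+1$
unknowns. It has at most $(\deg f)^{\nu+1}$ solutions, and that bound is
the rank guarantee.

The ingredients have been used before. Gabidulin codes with evaluation
points in a subfield were used for list decoding by Guruswami and Xing
\cite{GX}. The root count is a case of the footprint bound \cite{GH}, which
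we prove directly. The formulation of the problem, the zero padding and the
dimension count follow \cite{DDC}. The passage from binary to complex rank
follows \cite{HE,LK,DCDA}. Our contribution is the observation that
subfield evaluation points control the rank of the stacked matrix.

The paper is arranged as follows. Section \ref{sec:model} gives the model
and the standard background. Section \ref{sec:ML} states the existence of
the binary codes for all $T\ge M_t(\nu+1)$, and derives from it the
multi-level codes and the trade-off. The binary codes are defined and
counted in Section \ref{sec:rate}, and their rank is bounded in Section
\ref{sec:rank}. These two short sections contain the new proof and can be
read once $\Theta$ is defined in (\ref{eq:theta}). Section
\ref{sec:examples} gives an example and compares thresholds. The Appendix,
which the main proof does not use, treats the evaluation points of
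\cite{DDC}. We consider block codes only.

\section{Problem Statement and code design criteria}
\label{sec:model}

We fix the channel in Section \ref{subsec:chan}, recall the rank criterion
and the upper bound in Section \ref{subsec:crit}, and record the one
property of the constellations that we need in Section \ref{subsec:part}.
Throughout, $\nu\ge0$, $1\le d\le M_t$ and $R=M_t-d+1$.

\subsection{Channel Model}
\label{subsec:chan}

The received vectors are
$\mathbf{y}[n]=\sum_{i=0}^{\nu}\mathbf{H}_i\mathbf{x}[n-i]+\mathbf{z}[n]$,
where the noise is white and Gaussian. The $M_r\times M_t$ matrices
$\mathbf{H}_i$ have independent $\mathcal{CN}(0,1)$ entries, stay fixed for
a block of $T$ symbols, and are known only to the receiver. In each block
the transmitter sends $T-\nu$ vectors over an alphabet $\mathcal{A}$,
followed by $\nu$ zero vectors.

Call an $M_t\times T$ matrix \emph{padded} if its last $\nu$ columns are
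zero. For a padded matrix $\Bbf$ over any ring, let $\Bbf^{(i)}$ be $\Bbf$
shifted $i$ places to the right, and put
\begin{equation}
\label{eq:theta}
\Theta(\Bbf)=\begin{bmatrix}\Bbf^{(0)}\\ \vdots\\ \Bbf^{(\nu)}\end{bmatrix}.
\end{equation}
The map $\Theta$ is linear, and $\Theta(\Bbf)$ has $(\nu+1)M_t$ rows and
$T$ columns. If $\Xbf$ is sent, the received block is
$[\mathbf{H}_0\ \cdots\ \mathbf{H}_\nu]\,\Theta(\Xbf)$ plus noise. The rate
of a code $\mathcal{C}$ is $\frac1T\log_{|\mathcal{A}|}|\mathcal{C}|$.

\subsection{Design criterion and upper bound}
\label{subsec:crit}

The diversity order of a message is the exponent with which its error
probability decays in SNR under joint maximum-likelihood decoding. We use
the standard rank criterion (\cite{TSC}; see also \cite[Theorem 1]{SK}):
the pairwise error probability of two codewords $\Xbf\ne\Xbf'$ has exponent
$M_r\rank\Theta(\Xbf-\Xbf')$. A finite code therefore has diversity order
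$M_r$ times the least such rank. By the union bound, a part of the message
has diversity order at least $M_r\rho$ if the rank is at least $\rho$
whenever the two codewords differ in that part.

\begin{lemma}
\label{lem:upper}
A code with diversity order at least $d(\nu+1)M_r$ has rate at most
$R(1-\nu/T)$.
\end{lemma}
\begin{proof}
If two distinct codewords agreed in their first $R$ rows, then
$\Theta(\Xbf-\Xbf')$ would have at most $(d-1)(\nu+1)$ nonzero rows. Hence
the first $R$ rows determine the codeword, and
$|\mathcal{C}|\le|\mathcal{A}|^{R(T-\nu)}$.
\end{proof}

\subsection{Algebraic properties of binary partitions}
\label{subsec:part}

The points $s$ of a constellation of size $2^L$ carry the set-partition
labels $(b_1,\ldots,b_L)\in\{0,1\}^L$. Up to scaling, these are given by
\[
\text{QAM: }\ s-c\equiv\sum_{l=1}^{L}b_l(1-\mathrm{i})^{l-1}
\pmod{(1-\mathrm{i})^L},
\qquad
\text{PSK: }\ s=\zeta^{\sum_l b_l2^{l-1}},
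\]
where $c$ is a constant and $\zeta=e^{2\pi\mathrm{i}/2^L}$. Let
$\mathcal{O}$ be $\ZZ[\mathrm{i}]$ or $\ZZ[\zeta]$ respectively. Let
$\phi:\mathcal{O}\to\F_2$ be the ring homomorphism that sends $\mathrm{i}$
or $\zeta$ to $1$. It exists because the minimal polynomials $z^2+1$ and
$z^{2^{L-1}}+1$ take an even value at $1$.

\begin{lemma}
\label{lem:label}
For each $l\le L$ there is a constant $\pi_l\neq0$ with the following
property. If the labels of $s$ and $s'$ agree before position $l$, then
$(s-s')/\pi_l$ lies in $\mathcal{O}$ and its image under $\phi$ is
$b_l-b_l'\bmod 2$.
\end{lemma}
\begin{proof}
For QAM take $\pi_l=(1-\mathrm{i})^{l-1}$. Then
$(s-s')/\pi_l\equiv b_l-b'_l\pmod{1-\mathrm{i}}$. For PSK take
$\pi_l=\omega-1$, where $\omega=\zeta^{2^{l-1}}$. Then $s=\zeta^a\omega^n$
and $s'=\zeta^a\omega^{n'}$ with $n\equiv b_l$ and $n'\equiv b_l'\pmod 2$.
The claim follows because $(\omega^n-1)/\pi_l=1+\omega+\cdots+\omega^{n-1}$
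has image $n\bmod 2$.
\end{proof}

\section{Diversity embedded codes for ISI channels}
\label{sec:ML}

The multi-level construction needs binary codes with the two properties of
\cite[Definition~5]{DDC}.

\begin{definition}
\label{def:K}
A set $\mathcal{K}_{\nu,d}$ of padded binary $M_t\times T$ matrices is
\emph{admissible} if
\begin{itemize}
\item $\rank\Theta(\Kbf-\Kbf')\ge d(\nu+1)$ over $\F_2$ for all distinct
$\Kbf,\Kbf'\in\mathcal{K}_{\nu,d}$, and
\item $|\mathcal{K}_{\nu,d}|\ge 2^{RT-\nu M_t}$.
\end{itemize}
\end{definition}

The main result is the existence of such sets. It is proved in Sections
\ref{sec:rate} and \ref{sec:rank}.

\begin{theorem}
\label{thm:main}
For every $T\ge M_t(\nu+1)$ there is an admissible $\F_2$-linear code
$\mathcal{K}_{\nu,d}$. If $\nu+1$ divides $T+1$, it has $2^{R(T-\nu)}$
codewords.
\end{theorem}

Fix $M_t\ge d_1\ge\cdots\ge d_L\ge1$. Layer $l$ of the message selects a
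matrix $\Kbf_l\in\mathcal{K}_{\nu,d_l}$. In the first $T-\nu$ columns, the
entry $\Xbf(j,t)$ of the transmitted matrix is the QAM or PSK point with
label $(\Kbf_1(j,t),\ldots,\Kbf_L(j,t))$. The remaining columns are zero.

\begin{theorem}
\label{thm:ML}
Let $T\ge M_t(\nu+1)$. Layer $l$ of this code carries at least
$M_t-d_l+1-\nu M_t/T$ bits per transmission and has diversity order at
least $d_l(\nu+1)M_r$.
\end{theorem}
\begin{proof}
The rate is given by Definition \ref{def:K}. Let $\Xbf$ and $\Xbf'$ differ
in layer $l$, and let $k\le l$ be the first layer in which they differ. By
Lemma \ref{lem:label}, the matrix $\Theta(\Xbf-\Xbf')/\pi_k$ has entries in
$\mathcal{O}$, and $\phi$ maps it to $\Theta(\Kbf_k-\Kbf_k')$. A minor with
nonzero image is nonzero, so the complex rank is at least
$d_k(\nu+1)\ge d_l(\nu+1)$.
\end{proof}

\begin{theorem}[Rate-diversity trade-off for ISI channels]
\label{thm:RD}
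Let $T\ge M_t(\nu+1)$, and let $\mathcal{A}$ be a QAM or PSK constellation
of size $2^L$. The largest rate $R^{eff}$ of a code with diversity order at
least $d(\nu+1)M_r$ satisfies
\[
(M_t-d+1)-\frac{\nu M_t}{T}\ \le\ R^{eff}\ \le\ (M_t-d+1)\Bigl(1-\frac{\nu}{T}\Bigr).
\]
The upper bound is attained if $\nu+1$ divides $T+1$.
\end{theorem}
\begin{proof}
The upper bound is Lemma \ref{lem:upper}. Theorem \ref{thm:ML} with
$d_1=\cdots=d_L=d$ gives a code of rate
$\frac1T\log_2|\mathcal{K}_{\nu,d}|$ with the required diversity. Now apply
Theorem \ref{thm:main}.
\end{proof}

\section{Rate Guarantees}
\label{sec:rate}

We now define the code of Theorem \ref{thm:main} and count its messages.

\subsection{Polynomial representation}
\label{subsec:poly}

Let $T\ge M_t(\nu+1)$, and put
\[
m=\Bigl\lfloor\frac{T}{\nu+1}\Bigr\rfloor,\qquad N=m(\nu+1),
\qquad\text{so that}\quad m\ge M_t,\quad T-\nu\le N\le T .
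\]
Let $\alpha$ be a primitive element of $\F_{2^N}$. It generates this field
over each subfield. Hence $1,\alpha,\ldots,\alpha^{N-1}$ is a basis over
$\F_2$, and $1,\alpha,\ldots,\alpha^{\nu}$ is a basis over $\F_{2^m}$.
Choose $u_1,\ldots,u_{M_t}$ \emph{in the subfield} $\F_{2^m}$, linearly
independent over $\F_2$.

A polynomial
\[
f(z)=\sum_{l=0}^{R-1}f_lz^{2^l},\qquad f_l\in\F_{2^N},
\]
defines an $\F_2$-linear map. For each $j$, let $c_j\in\F_2[x]$ be the
polynomial of degree less than $N$ with $c_j(\alpha)=f(u_j)$. Define
\[
\mathcal{S}=\{f:\ \deg c_j<T-\nu\ \text{ for } j=1,\ldots,M_t\}.
\]
For $f\in\mathcal{S}$, let $\Cbf_f$ be the padded $M_t\times T$ matrix
whose $j$th row lists the coefficients of $c_j$, constant term first. The
map $f\mapsto\Cbf_f$ is $\F_2$-linear. The rows of $\Theta(\Cbf_f)$ are the
coefficient vectors of the polynomials $x^ic_j(x)$, for $0\le i\le\nu$ and
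$1\le j\le M_t$.

\subsection{Set cardinality}

\begin{lemma}
\label{lem:size}
We have $|\mathcal{S}|\ge2^{RT-\nu M_t}$. If $\nu+1$ divides $T+1$, then
$|\mathcal{S}|=2^{R(T-\nu)}$.
\end{lemma}
\begin{proof}
The polynomials $f$ form a binary space of dimension $RN$, on which
$\mathcal{S}$ imposes $M_t(N-T+\nu)$ linear conditions. Thus
\[
\dim\mathcal{S}\ \ge\ RN-M_t(N-T+\nu)=RT-\nu M_t+(M_t-R)(T-N)\ \ge\ RT-\nu M_t .
\]
If $\nu+1$ divides $T+1$, then $N=T-\nu$ and there are no conditions.
\end{proof}

\section{Rank Guarantees}
\label{sec:rank}

The rank bound rests on one lemma. For $\nu=0$ it is the usual bound on the
number of roots of a polynomial.

\begin{lemma}
\label{lem:roots}
If $f\in\F_{2^N}[z]$ has degree $D\ge1$, then the equation
\begin{equation}
\label{eq:roots}
f(z_0)+\alpha f(z_1)+\cdots+\alpha^\nu f(z_\nu)=0
\end{equation}
has at most $D^{\nu+1}$ solutions with $z_0,\ldots,z_\nu\in\F_{2^m}$.
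\end{lemma}
\begin{proof}
Dividing by the leading coefficient, we may take $f$ monic. The left side
is then $\sum_i\alpha^iz_i^D$ plus terms of degree less than $D$. Expand
the coefficients of those terms in the basis $1,\alpha,\ldots,\alpha^\nu$
over $\F_{2^m}$. Since the $z_i$ lie in $\F_{2^m}$, equation
(\ref{eq:roots}) becomes a system
\[
z_i^D=p_i(z_0,\ldots,z_\nu),\qquad i=0,\ldots,\nu,
\]
where each $p_i$ has coefficients in $\F_{2^m}$ and total degree less than
$D$.

Let $Z$ be the set of solutions. The functions $Z\to\F_{2^m}$ form a space
of dimension $|Z|$, and by interpolation the monomials span it. On $Z$, a
monomial divisible by some $z_i^D$ equals a polynomial of smaller total
degree. So the $D^{\nu+1}$ monomials with all exponents below $D$ already
span the space, and $|Z|\le D^{\nu+1}$.
\end{proof}

\begin{theorem}
\label{thm:rank}
Every nonzero $f\in\mathcal{S}$ has
$\rank\Theta(\Cbf_f)\ge(M_t-R+1)(\nu+1)$.
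\end{theorem}
\begin{proof}
A binary vector $(b_{ij})$ in the left null space of $\Theta(\Cbf_f)$
satisfies $\sum_{i,j}b_{ij}x^ic_j(x)=0$. Put
$z_i=\sum_jb_{ij}u_j\in\F_{2^m}$. Setting $x=\alpha$ and using the
linearity of $f$ gives
\[
0=\sum_{i,j}b_{ij}\alpha^if(u_j)=\sum_i\alpha^if(z_i).
\]
The $u_j$ are independent, so different null vectors give different
solutions of (\ref{eq:roots}). Since $1\le\deg f\le2^{R-1}$, Lemma
\ref{lem:roots} allows at most $2^{(R-1)(\nu+1)}$ of them. The null space
therefore has dimension at most $(R-1)(\nu+1)$, and the matrix has
$M_t(\nu+1)$ rows.
\end{proof}

In particular, the linear map $f\mapsto\Cbf_f$ is injective. By Lemma
\ref{lem:size} and Theorem \ref{thm:rank}, the code
$\mathcal{K}_{\nu,d}=\{\Cbf_f:f\in\mathcal{S}\}$ is admissible and has the
stated size. This proves Theorem \ref{thm:main}.

\section{Examples and Discussion}
\label{sec:examples}

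\emph{Example.} Take $M_t=d=2$, $\nu=1$ and $T=5$, so that $m=2$ and $N=4$.
Let $\alpha^4=\alpha+1$ and $(u_1,u_2)=(1,\alpha^5)$. The code is spanned
by the matrices of $f(z)=\alpha^kz$ for $k=0,1,2,3$:
\[
\left[\begin{smallmatrix}1&0&0&0&0\\0&1&1&0&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}0&1&0&0&0\\0&0&1&1&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}0&0&1&0&0\\1&1&0&1&0\end{smallmatrix}\right],\quad
\left[\begin{smallmatrix}0&0&0&1&0\\1&0&1&0&0\end{smallmatrix}\right].
\]
It has $16$ codewords, and each nonzero one has stacked rank $4$. Its rate
$4/5$ meets the upper bound. The code of \cite[Example 3]{DDC} has rate
$3/5$ for the same parameters.

\medskip
Theorems \ref{thm:main}, \ref{thm:ML} and \ref{thm:RD} correspond to Lemma
6, Theorem 7 and Theorem 8 of \cite{DDC}. We compare the ranges of $T$. If
$R\ge2$, then $M_t\ge2$ and
\[
T_{thr}\ \ge\ 3(M_t-1)(\nu+1)\ \ge\ M_t(\nu+1),
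\]
so every block length in (\ref{eq:thr}) is covered. For instance, with
$M_t=8$, $\nu=3$ and $R=4$, the threshold drops from $432$ to $32$.

If $R=1$, then (\ref{eq:thr}) admits one further value, $T=M_t(\nu+1)-1$.
This value has to be excluded, as it is in \cite[Theorem 13]{DDC}. The
stacked matrices then have too few columns to reach rank $M_t(\nu+1)$,
while Definition \ref{def:K} asks for $2^{M_t-1}$ codewords. The statement
is thus false there for $M_t\ge2$ and vacuous for $M_t=1$. The same
observation shows that $M_t(\nu+1)$ is the least threshold that serves all
$d$.

\section{Appendix}

The results above are complete without this appendix. We include it because
\cite[Theorem 21]{DDC} states the rank guarantee for one particular code.
That code is the one of Section \ref{subsec:poly} with $N=T$ and with
evaluation points
\begin{equation}
\label{eq:old}
u_j=\xi^{j-1},\qquad \xi=\alpha^s,
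\end{equation}
where $s=(2^R-1)(\nu+1)$. The count in Lemma \ref{lem:size} again gives
$|\mathcal{S}|\ge2^{RT-\nu M_t}$. The theorem assumes $T\ge T_{thr}$, but
its proof uses \cite[Lemma 20]{DDC}, which assumes
\begin{equation}
\label{eq:long}
T\ \ge\ (2^R-1)\nu+(2^R-1)(\nu+1)\bigl((M_t-2)(2^R-1)+R\bigr).
\end{equation}

With this $s$, the condition $T\ge T_{thr}$ alone is not enough. Take
$M_t=3$ and $R=\nu=2$, so that $\xi=\alpha^9$ and $T_{thr}=22$. Let $T=29$,
and let $\alpha$ be a root of the primitive trinomial $x^{29}+x^2+1$
\cite{ZB}. For $f(z)=\alpha^2(z^2+\xi z)/(1+\xi)$ we have
\[
f(1)=\alpha^2,\qquad f(\xi)=0,\qquad f(\xi^2)=\alpha^{29}=\alpha^2+1 .
\]
Every $x^ic_j$ then has degree at most $4$, so
$\rank\Theta(\Cbf_f)\le5<6=d(\nu+1)$.

One can repair the statement by assuming (\ref{eq:long}), or by taking
$s=\nu+1$. The next proposition proves both versions. It keeps the
determinant of \cite{DDC} but needs no minimal basis. Isolating a single
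top-degree term of a determinant is a device also used in \cite{GR,FS}.

\begin{proposition}
\label{prop:old}
Take $N=T$ and the points (\ref{eq:old}), with any $s\ge\nu+1$. Put
\[
T_0=R\nu+s\bigl((M_t-2)(2^R-1)+R\bigr).
\]
Suppose that $T>T_0$, or that $T=T_0$ and $R\ge2$. Then every nonzero
$f\in\mathcal{S}$ has $\rank\Theta(\Cbf_f)\ge d(\nu+1)$.
\end{proposition}
\begin{proof}
Call $j$ \emph{dependent} if $g_1c_1+\cdots+g_jc_j=0$ for some binary
polynomials $g_1,\ldots,g_j$ of degree at most $\nu$ with $g_j\ne0$. The
rows $x^ic_j$ for which $j$ is not dependent are linearly independent, as
one sees from the largest $j$ in a supposed relation. It therefore suffices
to show that fewer than $R$ indices are dependent.

Suppose that $j_1<\cdots<j_R$ are dependent, with relations
$g^{(1)},\ldots,g^{(R)}$, and let $a_k=\deg g^{(k)}_{j_k}$. Define an
$R\times R$ matrix $\Pbf$ over $\F_2[x]$ by
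\[
P_{kl}(x)=\sum_{j\le j_k}g^{(k)}_j(x)\,x^{s(j-1)2^{l-1}},\qquad 1\le k,l\le R.
\]
At $x=\alpha$ the relations read $\Pbf(\alpha)(f_0,\ldots,f_{R-1})^t=0$, so
$\det\Pbf(\alpha)=0$. Since $s>\nu$, we have
$\deg P_{kl}=a_k+s(j_k-1)2^{l-1}$. By the strict rearrangement inequality,
the diagonal product has larger degree than every other term of
$\det\Pbf$. So $\det\Pbf\ne0$, and $j_k\le M_t-R+k$ gives
\[
\deg\det\Pbf\ \le\ R\nu+s\sum_{k=1}^{R}(M_t-R+k-1)2^{k-1}=T_0 .
\]
If $R\ge2$, the columns of $\Pbf(0)$ are equal, so $\det\Pbf$ has a factor
$x$ that we can remove. In either case $\alpha$ is a root of a nonzero
binary polynomial of degree less than $T$, which is impossible.
\end{proof}

Let $R\ge2$. For $s=(2^R-1)(\nu+1)$, condition (\ref{eq:long}) implies
$T\ge T_0$. For $s=\nu+1$, we have $T_{thr}\ge T_0$. Both implications use
only $R\le2^R-1$. When $R=1$ the two values of $s$ coincide, and $T>T_0$ is
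the condition $T\ge M_t(\nu+1)$ of \cite[Theorem 13]{DDC}.

\small
\begin{thebibliography}{99}

\bibitem{Del} P. Delsarte. Bilinear forms over a finite field, with
applications to coding theory. \emph{J. Combin. Theory Ser. A},
25:226--241, 1978.

\bibitem{DCDA} S. N. Diggavi, A. R. Calderbank, S. Dusad and N. Al-Dhahir.
Diversity embedded space-time codes. \emph{IEEE Trans. Inform. Theory},
54:33--50, 2008.

\bibitem{DDC} S. Dusad, S. N. Diggavi and A. R. Calderbank. Embedded rank
distance codes for ISI channels. arXiv:0707.4311, July 2007.

\bibitem{GHLF} H. El Gamal, A. R. Hammons, Y. Liu, M. P. Fitz and O. Y.
Takeshita. On the design of space-time and space-frequency codes for MIMO
frequency-selective fading channels. \emph{IEEE Trans. Inform. Theory},
49:2277--2292, 2003.

\bibitem{FS} M. A. Forbes and A. Shpilka. On identity testing of tensors,
low-rank recovery and compressed sensing. arXiv:1111.0663, 2011.

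\bibitem{Gab} E. M. Gabidulin. Theory of codes with maximum rank distance.
\emph{Problems Inform. Transmission}, 21:1--12, 1985.

\bibitem{GR} A. Gabizon and R. Raz. Deterministic extractors for affine
sources over large fields. \emph{Combinatorica}, 28:415--440, 2008.

\bibitem{GH} O. Geil and T. H{\o}holdt. Footprints or generalized Bezout's
theorem. \emph{IEEE Trans. Inform. Theory}, 46:635--641, 2000.

\bibitem{GX} V. Guruswami and C. Xing. List decoding Reed-Solomon,
algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. ECCC
Report TR12-146, 2012.

\bibitem{HE} A. R. Hammons and H. El Gamal. On the theory of space-time
codes for PSK modulation. \emph{IEEE Trans. Inform. Theory}, 46:524--542,
2000.

\bibitem{LK} H.-F. Lu and P. V. Kumar. A unified construction of space-time
codes with optimal rate-diversity tradeoff. \emph{IEEE Trans. Inform.
Theory}, 51:1709--1730, 2005.

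\bibitem{SK} M. Shehadeh and F. R. Kschischang. Space-time codes from
sum-rank codes. arXiv:2103.04976, 2021.

\bibitem{TSC} V. Tarokh, N. Seshadri and A. R. Calderbank. Space-time codes
for high data rate wireless communication: performance criterion and code
construction. \emph{IEEE Trans. Inform. Theory}, 44:744--765, 1998.

\bibitem{ZB} N. Zierler and J. Brillhart. On primitive trinomials (mod 2).
\emph{Information and Control}, 13:541--554, 1968.

\end{thebibliography}

\end{document}
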